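# Finite-size shift and fine structure of the vortex nucleation threshold in rotating anisotropic Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rotation frequency at which a vortex-free condensate ceases to be metastable is determined analytically for a three-dimensional, anisotropic harmonic trap at zero temperature. For $N_0$ atoms, the known planar surface-mode criterion gives a leading term proportional to $N_0^{-2/15}$. The next term, proportional to $N_0^{-2/5}$, is obtained here and proved from the Gross-Pitaevskii equation. It consists of a centrifugal shift, a curvature shift, and the zero-point energy of a surface wave bound to the ends of the short axis. Above threshold, unstable directions appear in groups of four, at frequencies that follow the spectrum of a two-dimensional oscillator.

---

A rotating Bose-Einstein condensate can remain free of vortices well above the frequency $\Omega_c$ at which a vortex first lowers its free energy. Feder, Clark, and Schneider [1] found this by solving the Gross-Pitaevskii (GP) equation numerically in a fully anisotropic trap. They attributed the larger nucleation frequency $\Omega_\nu$ to the Landau instability of the surface modes [2], and estimated $\Omega_\nu\sim N_0^{-2/15}$. Sum rules [3] and numerical spectra [4] support this picture in axisymmetric traps.

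The most accurate asymptotic theory is that of Anglin [5]. He replaced the surface by a plane in a linear potential, computed its critical velocity, and compared this with the irrotational flow in the rotating trap [6]. The instability then begins at the ends of the short axis. This theory is of zeroth order in the ratio of surface thickness to cloud radius, and Anglin left the first-order corrections as an open question. They are also omitted in a recent extension to Fermi superfluids [7]. Rigorous studies have treated the ground state near $\Omega_c$ [8,9] and the surface layer of a cloud at rest [10,11].

This paper determines the complete first-order correction, together with the sequence of instabilities that follows the first one. Correcting the local critical velocity for curvature is not enough. The critical wave is confined to the region where the flow is fastest, and its zero-point energy contributes at the same order. The method is modeled on the semiclassical analysis of potential wells [12] and of the onset of surface superconductivity [13]. Here the background flow must also be constructed, and the gapless phonons must be controlled.

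We use the oscillator units of Ref. [1], with trap frequencies $\omega_x(1,\alpha,\beta)$ and fixed $\alpha>1$, $\beta>0$. A stationary state in the rotating frame obeys

$$
\mu\psi=\left[-\tfrac12\nabla^2+\tfrac12(x^2+\alpha^2y^2+\beta^2z^2)+4\pi\frac{N_0a_s}{d_x}|\psi|^2-\Omega L_z\right]\psi ,\tag{1}
$$

where $a_s$ is the scattering length and $d_x$ the oscillator length. Put $R=\sqrt{2\mu}$, $\varepsilon=R^{-2}$, and $h=\varepsilon^{2/3}$. The Thomas-Fermi (TF) limit is $h\to0$. Measuring lengths in units of $R$ and writing $\psi\propto f e^{i\Omega qxy/\varepsilon}$ gives

$$
-\varepsilon^2\nabla^2f-2i\varepsilon\Omega\,\mathbf W\cdot\nabla f+(V+|f|^2)f=0,\tag{2}
$$

with

$$
\begin{gathered}
V=\omega_1^2x^2+\omega_2^2y^2+\beta^2z^2-1,\qquad \mathbf W=\big((1+q)y,\,-(1-q)x,\,0\big),\\
\omega_1^2=1+\Omega^2(q^2-2q),\qquad \omega_2^2=\alpha^2+\Omega^2(q^2+2q).
\end{gathered}
$$

As in Ref. [6], $q$ solves $q=(\omega_2^2-\omega_1^2)/(\omega_2^2+\omega_1^2)$, starting from $q_0=(\alpha^2-1)/(\alpha^2+1)$ at $\Omega=0$. Then $\mathbf W\cdot\nabla V=0$. The TF surface $\Sigma$ is $V=0$. We call its points $(0,\pm1/\omega_2,0)$ the poles. The principal curvatures there are $\kappa_1=\omega_1^2/\omega_2$ and $\kappa_2=\beta^2/\omega_2$.

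The surface layer is described by the Hastings-McLeod solution [14] of $U''=XU+U^3$. This function is positive and decreasing, and it decays like the Airy function as $X\to+\infty$. As $X\to-\infty$ it has the differentiable expansion $U=\sqrt{-X}\,[1+O(|X|^{-3})]$. Let

$$
H_-=-\partial_X^2+X+U^2,\qquad H_+=H_-+2U^2 .
$$

Since $H_-U=0$ and $H_+(-U')=U$, both operators are nonnegative, and $H_+$ has a compact inverse that preserves positivity. The lowest planar mode of wave number $k$ has phase velocity $v(k)$, where

$$
(H_++k^2)a=kv\,b,\qquad (H_-+k^2)b=kv\,a .\tag{3}
$$

Equivalently, $1/v=k\|(H_++k^2)^{-1/2}(H_-+k^2)^{-1/2}\|$. By the Perron-Frobenius theorem this mode is simple, with $a,b>0$. It is therefore analytic in $k$, and it decays exponentially in $|X|$.

Clearly $v\ge k$. Also $v\to\infty$ as $k\to0$, because $k(H_-+k^2)^{-1/2}$ tends strongly to zero ($U$ is not square integrable) and the other factor is compact. Thus $v$ attains its minimum $v_*$ on a finite set $\mathcal K$. For $k\in\mathcal K$ put $\gamma=k^2v''(k)/v_*\ge0$. Anglin's computation [5] gives a single minimum with $v_*\approx2.00$ and $k\approx0.89$, and his fitted dispersion curve gives $\gamma\approx0.7$. The proof does not use these values.

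For $k\in\mathcal K$, normalize the mode by $2kv_*\int ab\,dX=1$ and define

$$
\begin{aligned}
C_2&=2\int U\,(H_+^{-1}U')\,(3a^2+b^2)\,dX,\\
C_1&=C_2+2k\int X\,[v_*ab-k(a^2+b^2)]\,dX,\\
C_0&=\int\left[\tfrac12X^2(a^2+b^2)-U\,H_+^{-1}(X^2U)\,(3a^2+b^2)-2kv_*Xab\right]dX .
\end{aligned}\tag{4}
$$

These numbers do not depend on the trap. For integers $j_1,j_2\ge0$, let

$$
\Gamma=C_0+\frac{C_1+\beta^2C_2}{\alpha^2}+\frac1{k\alpha^2}\left[(2j_1+1)\sqrt{\frac{\gamma(\alpha^2-1)}6}+(2j_2+1)\,\beta\sqrt{\frac{2\alpha^2+\beta^2}{12}}\right].\tag{5}
$$

List these values for all $k\in\mathcal K$ and all $j_1,j_2$ in increasing order, each four times, as $\Gamma_1\le\Gamma_2\le\cdots$. Finally, set

$$
\Omega^{(n)}=\Omega_A\left(1+D\Omega_A^2+\lambda\Gamma_n\right),\tag{6}
$$

$$
\Omega_A=\frac{v_*(1+\alpha^2)}{2(2\alpha R)^{2/3}},\qquad \lambda=\left(\frac{\alpha^2}{2R^4}\right)^{1/3},\qquad D=\frac{q_0(3q_0^2+2q_0-2)}{3\alpha^2}.
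$$

Here $\Omega_A$ is the leading-order prediction of Anglin's criterion, and $\lambda$ is the surface thickness at a pole divided by the distance of the pole from the center. Both corrections in Eq. (6) are of order $h$.

To state the result, we use a reference function $f_N$, constructed below, which consists of the TF profile, its surface layer, and its irrotational flow. A *vortex-free state* will mean an exact finite-energy solution of Eq. (2) with $\sup|f-f_N|\le h^2$, up to a constant phase. For comparison, the amplitude in the layer is of order $h^{1/2}$. The *index* of a state is the number of negative eigenvalues of the Hessian of the free energy at fixed $\mu$.

**For every $\eta>0$, every $n\ge1$, and all sufficiently large $R$, the following statements hold.**

1. For $0\le\Omega\le\Omega^{(1)}-\eta\lambda\Omega_A$ there is a vortex-free state that is a strict local minimum of the free energy, up to its phase. It depends continuously on $\Omega$ and is the ground state at $\Omega=0$.
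2. For $\Omega^{(n)}+\eta\lambda\Omega_A\le\Omega\le2\Omega_A$, every vortex-free state has index at least $n$.
3. If in addition $\Omega\le\Omega^{(n+1)}-\eta\lambda\Omega_A$, a vortex-free state exists and has index exactly $n$.

In particular, metastability ends at

$$
\boxed{\;\Omega_\nu=\Omega_A\left[1+D\Omega_A^2+\lambda\Gamma_1+o(\lambda)\right].\;}\tag{7}
$$

The proof has five steps. We construct $f_N$, control the long-wavelength phase fluctuations, localize the Hessian to the poles, reduce it there to an oscillator, and pass to exact solutions. Throughout, $\Omega\le2\Omega_A$, so that $\varepsilon\Omega=O(h^2)$. We put $L=|\ln h|$ and write $A\lesssim B$ for $|A|\le CL^CB$. The letters $c$ and $C$ denote positive constants independent of $h$.

The first step is to solve Eq. (2) up to $O(h^N)$, for a large fixed $N$. High accuracy is needed because the Hessian is nearly singular at threshold. Let $\sigma$ be the nearest point of $\Sigma$, $\xi$ the signed distance from it, and $F(\sigma)=|\nabla V(\sigma)|$. The local surface thickness is $\delta(\sigma)=h/F^{1/3}$. Choose a smooth function $d$ that equals $F^{1/3}\xi$ near and outside $\Sigma$, is negative inside, and is even in each coordinate. Define

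$$
X=d/h,\qquad m=V/d,\qquad w=(h^2+d^2)^{1/2},\qquad \rho_0=hm\,U(X)^2 .
$$

The function $m$ is smooth and positive, and $m=|\nabla d|^2$ on $\Sigma$. For $f=\sqrt{\rho_0}\,e^{g+i\theta}$, the left side of Eq. (2) is $(\mathcal R_1+i\mathcal R_2)f$, where

$$
\begin{aligned}
\mathcal R_1&=V+\rho_0e^{2g}-\varepsilon^2\frac{\nabla^2\sqrt{\rho_0}}{\sqrt{\rho_0}}+\mathcal Lg-\varepsilon^2|\nabla g|^2+\varepsilon^2|\nabla\theta|^2+2\varepsilon\Omega\,\mathbf W\cdot\nabla\theta,\\
\mathcal R_2&=\mathcal L\theta-2\varepsilon^2\nabla g\cdot\nabla\theta-\varepsilon\Omega\,\mathbf W\cdot\nabla(2g+\ln\rho_0),
\end{aligned}
$$

and $\mathcal L=-\varepsilon^2\rho_0^{-1}\nabla\cdot\rho_0\nabla$. We keep $g$ even in all coordinates, and $\theta$ odd in $x$ and $y$ and even in $z$.

In this step, bounds are required for $X\le3L$, and sources are cut off slightly beyond that region. Each bound also includes derivatives up to any fixed order, taken near $\Sigma$ with $\partial_\sigma$ and $w\partial_d$. A gradient therefore costs a factor $1/w$, while $\mathbf W\cdot\nabla$ costs nothing because $\mathbf W$ is tangent to $\Sigma$. Near $\Sigma$, the operator $\mathcal L$ equals its normal part $-hmU^{-2}\partial_XU^2\partial_X$, plus $\varepsilon^2/w$ times such derivatives.

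For $g=\theta=0$, the equation for $U$ and its expansion give

$$
\mathcal R_1\lesssim\frac{\varepsilon^2}{w},\qquad \mathcal R_2=-\varepsilon\Omega\,\frac{\mathbf W\cdot\nabla d}{d}\left(\frac{2XU'}U-1\right)\lesssim\frac{h^5}{w^3}.
$$

Hence the bounds

$$
g\lesssim h^2/w,\qquad\theta\lesssim h,\qquad\mathcal R_1\lesssim hK,\qquad\mathcal R_2\lesssim\varepsilon^2K/w^2\tag{8}
$$

hold with $K=h$. We show that any $K\le h$ can be replaced by $hK$.

The amplitude is corrected first. Near $\Sigma$ take $\tilde g=-U^{-1}H_+^{-1}(U\mathcal R_1/hm)$ on each normal. In the interior take $\tilde g=-\mathcal R_1/2\rho_0$, and join the two with a fixed partition of unity. Comparison with $H_+(-U')=U$ gives $\tilde g\lesssim hK/w$. The derivative bounds follow by applying the comparison principle to the differentiated equation. Consequently $(\mathcal L+2\rho_0)\tilde g+\mathcal R_1\lesssim h^2K$. This correction preserves the bound on $\mathcal R_2$.

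The phase correction must approximately solve $\mathcal L\tilde\theta=G$ with $G=-\mathcal R_2$. Suppose $G\lesssim\varepsilon^2Kw^{j-2}$ with $j\ge0$. The normal part of the equation is solved near $\Sigma$ by

$$
\int_0^d\frac{dd'}{U(d'/h)^2}\int_{d'}^\infty\frac{U(d''/h)^2\,G}{\varepsilon^2m}\,dd''\lesssim Kw^j .
$$

This leaves a source $\lesssim\varepsilon^2Kw^{j-1}$. Repeating the operation, we may assume that $G/\varepsilon^2K$ has as many bounded ordinary derivatives as desired.

The remaining source is removed by solving $-\varepsilon^2\nabla\cdot(|V|\nabla u)=|V|G$ inside $\Sigma$. The right side is odd in $x$ and so has zero mean. The operator is symmetric, has a positive lower bound on functions of zero mean, and preserves the polynomials of degree at most any given integer. Expansion in orthogonal polynomials, with the inequalities of Jackson and Markov, therefore gives $u\lesssim K$ with many bounded derivatives. The equation forces $\nabla d\cdot\nabla u=0$ on $\Sigma$. After $u$ is extended across $\Sigma$, restoring $\rho_0$ in place of $|V|$ thus costs only $\lesssim\varepsilon^2K(h/w)^3$. Altogether,

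$$
\tilde\theta\lesssim K,\qquad \mathcal L\tilde\theta+\mathcal R_2\lesssim\varepsilon^2hK/w^2 .
$$

The terms of $\mathcal R_1$ not yet counted have the forms $\varepsilon\Omega\mathbf W\cdot\nabla\tilde\theta$, $\varepsilon^2\nabla\theta\cdot\nabla\tilde\theta$, $\varepsilon^2\nabla g\cdot\nabla\tilde g$, and $\rho_0g\tilde g$. Each is $\lesssim h^2K$. The remaining term of $\mathcal R_2$ is $\varepsilon^2\nabla g\cdot\nabla\tilde\theta\lesssim\varepsilon^2hK/w^2$. This completes the induction. After finitely many rounds, we cut off $g$ and $\theta$ between $X=2L$ and $3L$ to obtain $f_N$. Since $U(L)$ is smaller than every power of $h$, the residual in $L^2(\mathbb R^3)$ is $O(h^N)$.

All amplitude corrections after the first are $\lesssim h^3/w$. Near a pole, with $\sigma$ measured from the pole and $X\le2L$, we therefore have

$$
|f_N|=h^{1/2}F^{1/3}\,U\,[1+\delta U_1/U+\epsilon_1],\qquad\epsilon_1\lesssim w^2+w|\sigma| .
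$$

On the normal through the pole, $V=F\xi(1+\omega_2\xi/2)$, and the Laplacian contains $(\kappa_1+\kappa_2)\partial_\xi$. The terms of $\mathcal R_1$ involving $\theta$ are $\lesssim h^3$. Its terms of order $h^2$ then give

$$
H_+U_1=(\kappa_1+\kappa_2)U'-\tfrac12\omega_2X^2U .\tag{9}
$$

The second step concerns the Hessian at $f_N$. Following the factorization of Ref. [15], write a perturbation as $f_N(s+it)$ and put $\zeta=(s,t)$. Let $\rho=|f_N|^2$ and $\mathbf J=\varepsilon\Omega\mathbf W+\varepsilon^2\nabla\theta$. Norms and scalar products of $s$ and $t$ will carry the weight $\rho$. For $\zeta$ supported in $X\le2L$, integration by parts shows that the Hessian is $E-B+O(h^N)\|\zeta\|^2$, where

$$
E=\int\rho\left(\varepsilon^2|\nabla s|^2+\varepsilon^2|\nabla t|^2+2\rho s^2\right),\qquad B=-4\int\rho\,s\,\mathbf J\cdot\nabla t .\tag{10}
$$

We use these forms on all of space, with $\mathbf J$ cut off outside a fixed neighborhood of the cloud. Let $\Lambda_1\ge\Lambda_2\ge\cdots$ be the positive eigenvalues of $B/E$, where $t$ is taken with zero weighted mean. Instability corresponds to $\Lambda_n>1$.

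Along each normal, $\rho$ is comparable to $w$ inside $\Sigma$ and has an Airy tail outside. The one-dimensional Hardy inequality therefore gives

$$
\|w^{1/2}s\|^2\lesssim E(s,0),\qquad\|u/w\|\lesssim\|\nabla u\|+\|u\|,\qquad\|u-\bar u\|\lesssim\|\nabla u\| .\tag{11}
$$

The last bound allows $\|t\|^2\sim E/h^3$, which is too large for localization. We claim that eigenfunctions with $\Lambda\ge1/4$ obey the stronger bound

$$
\|\zeta\|^2\lesssim E(\zeta)/h .\tag{12}
$$

To prove it, normalize $E(\zeta)=1$ and test the eigenvalue equation with $(ws,0)$. Since $|\mathbf J|\lesssim h^2$,

$$
\|ws\|^2\lesssim E(w^{1/2}s,0)=\varepsilon^2\|s\nabla w^{1/2}\|^2-\frac2\Lambda\langle ws,\mathbf J\cdot\nabla t\rangle\lesssim h+h^{1/2}\|ws\| .
$$

Thus $\|ws\|\lesssim h^{1/2}$, which bounds $s$ as required.

Next let $p$ have zero mean and solve $-\nabla\cdot(\rho\nabla p)=\rho t$, so that $\|\nabla p\|\lesssim\|t\|$. Choose a smooth, compactly supported vector field $Z$ that is tangent to the level surfaces of $d$, with $\mathbf W-Z=O(|d|)$ near $\Sigma$. Then $Z\ln\rho\lesssim1$. Testing the equation for $p$ with $Z^2p$ and commuting one $Z$ through the gradients gives

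$$
\|\nabla Zp\|^2\lesssim(\|t\|+\|\nabla p\|)\,\|\nabla Zp\| .
$$

Hence $\|Zp/w\|\lesssim\|t\|$ by Eq. (11). Moreover, $|\mathbf J-\varepsilon\Omega Z|\lesssim h^2w$. Testing the eigenvalue equation with $(0,p)$ now gives

$$
\Lambda\varepsilon^2\|t\|^2=-2\langle s,\mathbf J\cdot\nabla p\rangle\lesssim h^2\|ws\|\,\|t\| .
$$

So $\|t\|\lesssim h^{-1/2}$, which proves Eq. (12).

The third step compares the forms locally with those of a plane. In surface units the flow speed is $S(\sigma)=2\Omega|\mathbf W|\delta/\varepsilon$. It is proportional to $|\nabla_\perp V|\,|\nabla V|^{-1/3}$, where $\nabla_\perp=(\partial_x,\partial_y)$. It is therefore largest exactly at the poles, where

$$
S_0=\frac{4\Omega\,\omega_2\,(2\omega_2\varepsilon)^{-1/3}}{\omega_1^2+\omega_2^2}=v_*\frac{\Omega}{\Omega_A}\left[1-D\Omega^2+O(h^2)\right].\tag{13}
$$

In geodesic coordinates at a pole, with $\sigma_1$ along the flow and $\sigma_2$ along $z$, expansion gives

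$$
\begin{gathered}
S/S_0=1-b_1\sigma_1^2-b_2\sigma_2^2+O(|\sigma|^3),\\
b_1=\tfrac13\kappa_1(\omega_2-\kappa_1),\qquad b_2=\tfrac16\kappa_2(2\omega_2+\kappa_2).
\end{gathered}\tag{14}
$$

Assume for now that $S_0\ge v_*/2$, and put $Q=E-(v_*/S_0)B$.

With tangential coordinates $Y=\sigma/\delta$, the planar forms are

$$
\bar E=\int U^2\left(|\nabla s|^2+|\nabla t|^2+2U^2s^2\right),\qquad\bar B=-2v_*\int U^2s\,\partial_{Y_1}t .
$$

We extend all forms to complex functions, which leaves their eigenvalues unchanged. At tangential wave vector $\mathbf k$, Eq. (3) shows that the largest eigenvalue of $\bar B/\bar E$ is

$$
\Lambda(\mathbf k)=\frac{v_*|k_1|}{|\mathbf k|\,v(|\mathbf k|)},
$$

with normalized eigenfunction $\Phi_{\mathbf k}=(a/U,\pm ib/U)$. It equals one only at the points $\mathbf k_j=(\pm k,0)$ with $k\in\mathcal K$. All other eigenvalues stay below $1-c$. By analyticity there is an integer $M$ such that $1-\Lambda(\mathbf k)\ge c|\mathbf k-\mathbf k_j|^{2M}$ near each $\mathbf k_j$.

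Let $\hat\phi(\mathbf k)$ be the component of the Fourier transform of $\zeta$ along $\Phi_{\mathbf k}$, multiplied by a smooth cutoff to small fixed neighborhoods of the $\mathbf k_j$. Write $\zeta=\zeta_\parallel+\zeta_\perp$, where $\hat\zeta_\parallel=\hat\phi\,\Phi_{\mathbf k}$. The spectral gap gives

$$
\bar E-\bar B\ge\int[1-\Lambda(\mathbf k)]\,|\hat\phi|^2\,d\mathbf k+c\bar E(\zeta_\perp).\tag{15}
$$

Changes of the coefficients will be measured relative to the density $U^2[|\nabla s|^2+|\nabla t|^2+(1+|X|)s^2]$, whose integral is comparable to $\bar E$. For $\zeta$ supported in $|d|\le\ell$, a relative change $\lesssim w$ alters the forms by

$$
\lesssim h\bar E(\zeta)+\ell\bar E(\zeta_\perp),\tag{16}
$$

because $a$ and $b$ decay exponentially.

Now choose $\tau=1/(16M)$, $\ell=h^{1/2-\tau}$, and $\ell_1=h^{1/2-2\tau}$. Take a partition $\sum\chi_i^2=1$ with bounded overlap and $|\nabla\chi_i|\le C/\ell$, consisting of:

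- an interior and an exterior piece, on which $|d|\ge\ell/2$;
- two polar patches, on which $|d|\le\ell$ and $|\sigma|\le2\ell_1$;
- patches of diameter $O(\ell)$ along the rest of $\Sigma$, at distances $r\ge\ell_1$ from the nearer pole.

The form $B$ splits exactly, and the localization error in $E$ is at most $C\varepsilon^2\ell^{-2}\|\zeta\|^2$. For a combination of a fixed number of eigenfunctions with $\Lambda\ge1/4$, Eq. (12) then gives

$$
Q(\zeta)=\sum_iQ(\chi_i\zeta)+o(h)E(\zeta).\tag{17}
$$

On the interior and exterior pieces, Eq. (11) gives $|B|\lesssim(h/\ell)^{1/2}E$. On a nonpolar patch, use $X$ and geodesic coordinates about its center. Up to a common constant, $E$ and $(v_*/S_0)B$ become $\bar E$ and $(S/S_0)\bar B$, with relative errors $\lesssim w+\ell r$. The factor $r$ occurs because $F$ and the tangential flow have vanishing first derivatives at the poles. Since $1-S/S_0\ge cr^2$, Eqs. (15) and (16) give

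$$
Q\ge c\,\ell_1^2E\qquad\text{on every piece except the polar patches.}\tag{18}
$$

This is much larger than $hE$. If $S_0\le v_*/2$, the same argument applies to $E-4B/3$ on all the patches and gives $\Lambda_1\le3/4$.

The fourth step evaluates $Q$ on a polar patch. Here $\delta$ denotes its value at the pole, and the common constant is divided out. Taylor expansion gives

$$
Q=\bar E-\bar B+P_1+P_2+\text{remainder}.
$$

The coefficients of $P_2$ are quadratic in $\sigma$, since reflection symmetry excludes linear terms. The form $P_1$ is of first order in $\delta$ and comes from the following factors:

| Quantity | Factor |
|---|---|
| density | $1+2\delta U_1/U$ |
| volume element | $1+\delta(\kappa_1+\kappa_2)X$ |
| inverse metric along $\sigma_i$ | $1-2\delta\kappa_iX$ |
| component of $\mathbf W$ along $\partial_{\sigma_1}$ | $1+\delta(\omega_2-\kappa_1)X$ |

We truncate these coefficients to $|d|\le2\ell$ and $X\le2L$, outside which $\Phi_{\mathbf k}$ has negligible energy. The normal component of $\mathbf J$ is odd in $x$, so its relative size is $\lesssim w|\sigma|$. The mixed derivatives produced by the variation of $\delta(\sigma)$ obey the same bound. The remainder thus has relative size $\lesssim\ell_1^3+\ell_1w$ on $X\le2L$, and $\lesssim\ell_1^3+w$ beyond. It contributes $o(h)\bar E(\zeta)+o(1)\bar E(\zeta_\perp)$.

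Let $\phi_j$ be the envelope of the part of $\phi$ with wave vector near $\mathbf k_j$. In $P_1+P_2$ we replace $\zeta$ by $\sum_j\phi_j\Phi_{\mathbf k_j}e^{i\mathbf k_j\cdot Y}$, and let tangential derivatives act only on the exponentials. The envelopes are obtained from $\nabla\zeta$ and $s$ by convolution with rapidly decreasing kernels, so they are negligible for $|\sigma|>3\ell_1$. The error of the replacement is therefore

$$
\lesssim\ell_1^2\,\bar E(\zeta)^{1/2}\left[\bar E(\zeta_\perp)^{1/2}+\big\||\mathbf k-\mathbf k_j|\,\hat\phi\big\|\right]+\ell\bar E(\zeta_\perp).
$$

By the inequalities of Hölder and Young, this is at most an arbitrarily small fraction of the right side of Eq. (15), plus $(L^C\ell_1^2)^{2M/(2M-1)}\bar E$. The last quantity is $o(h)\bar E$ by the choice of $\tau$. Different $j$ do not couple, since their Fourier supports are disjoint and the coefficients are polynomial in $\sigma$.

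It remains to evaluate $P_1$ and $P_2$ on a single planar mode. The form $P_2$ changes the overall normalization, the local wave number, and the flow. The first change has no effect because $\bar E-\bar B$ vanishes on the mode. The second has none because $v'(k)=0$. The direction of the flow changes by $O(|\sigma|^2)$, which enters only at fourth order. Only the change of speed remains, and by Eq. (14) it contributes $b_1\sigma_1^2+b_2\sigma_2^2$.

For $P_1$, put $s=a/U$ and $t=b/U$, and define

$$
e=U^2(s'^2+t'^2)+k^2(a^2+b^2)+2U^2a^2-2kv_*ab,\qquad T=(\kappa_1+\kappa_2)X+2U_1/U .
$$

The four factors in the table contribute $\delta\,\mathcal C$, where

$$
\mathcal C=\int\left[Te+4UU_1a^2-2\kappa_1k^2X(a^2+b^2)-2kv_*(\omega_2-\kappa_1)Xab\right]dX .
$$

Testing Eq. (3) with $(Ta,Tb)$ gives $\int Te=\frac12\int(U^2T')'(s^2+t^2)$. Equation (9) gives $\frac12(U^2T')'=\frac12\omega_2X^2U^2+2U^3U_1$. Hence

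$$
\int Te\,dX=\int\left(\tfrac12\omega_2X^2+2UU_1\right)(a^2+b^2)\,dX .
$$

Inserting $U_1$ from Eq. (9), we obtain $\mathcal C=\omega_2C_0+\kappa_1C_1+\kappa_2C_2$, with the constants of Eq. (4).

Expanding $1-\Lambda(\mathbf k)$ to second order now leads, for each pole and each $\mathbf k_j$, to the oscillator

$$
\mathcal H=\delta\,\mathcal C-\frac{\delta^2}{2k^2}\left(\gamma\,\partial_{\sigma_1}^2+\partial_{\sigma_2}^2\right)+b_1\sigma_1^2+b_2\sigma_2^2 .\tag{19}
$$

Its levels are

$$
\delta\,\mathcal C+\frac\delta k\left[(2j_1+1)\sqrt{\gamma b_1/2}+(2j_2+1)\sqrt{b_2/2}\right]=\lambda\Gamma+O(h^2).
$$

The two poles and the two signs of $k$ give the multiplicity four. If $\gamma=0$, the bottom of the spectrum is repeated infinitely often in the min-max principle, in agreement with Eq. (5).

Fix $\eta'>0$ and take the neighborhoods of the $\mathbf k_j$ small enough. We have shown that on a polar patch

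$$
Q\ge\sum_j\langle\phi_j,\mathcal H_{\eta'}\phi_j\rangle+c\bar E(\zeta_\perp)-o(h)\bar E(\zeta),\tag{20}
$$

where $\mathcal H_{\eta'}$ is $\mathcal H$ with its kinetic term multiplied by $1-\eta'$.

For the opposite inequality, use oscillator eigenfunctions as envelopes, with smooth cutoffs. When $\gamma=0$, use smooth functions of $\sigma_1/\sqrt h$ concentrated near zero. For these trial functions $\zeta_\perp$ is negligible, and the expansions above are equalities up to $o(h)$. The $n$th eigenvalue of $Q/E$ is therefore at most $\lambda\Gamma_n+o(h)$. In particular $\Lambda_n>1/4$, so Eq. (17) applies on the span of the first $n$ eigenfunctions.

On this span, Eqs. (18) and (20) show that the nonpolar pieces and the parts $\zeta_\perp$ carry a vanishing fraction of the energy. The map from $\zeta$ to its envelopes is thus injective and asymptotically isometric. The min-max principle, followed by $\eta'\to0$, gives the matching lower bound. Combining this with Eq. (13),

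$$
\Lambda_n=\frac{\Omega}{\Omega_A}\left[1-D\Omega^2-\lambda\Gamma_n+o(h)\right],\tag{21}
$$

uniformly for $S_0\ge v_*/2$ and $\Omega\le2\Omega_A$. Thus $\Lambda_n$ crosses one at $\Omega^{(n)}+o(\lambda\Omega_A)$.

The fifth step passes to exact solutions. In the range of statement 2, the trial functions span an $n$-dimensional space on which the Hessian is at most $-ch^2\|\zeta\|^2$. Changing $f_N$ by at most $h^2$ changes the Hessian on this space by $O(h^{5/2})\|\zeta\|^2$. This proves statement 2.

For statements 1 and 3, no $\Lambda_j$ lies within $ch$ of one, and exactly $n$ of them exceed one. (For statement 1, take $n=0$.) Consider the true Hessian at $f_N$ as an operator on $L^2(\mathbb R^3)$. Where $X$ exceeds a large constant, it is bounded below by $(-\varepsilon^2\nabla^2+V)/2$. By Agmon's estimate [16], eigenfunctions with eigenvalue at most $h^5$ are smaller than every power of $h$ in $X>L$. They may therefore be cut off and inserted in Eq. (10).

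Suppose such an eigenvalue has modulus at most $h^5$. The gap in the $\Lambda_j$, together with Eq. (11) used twice, gives

$$
\|(s,t-\bar t)\|\lesssim h^{-1}\varepsilon^{-2}h^5\|\zeta\|=h\|\zeta\| .
$$

The eigenfunction is then close to the phase mode $if_N$, which is itself an approximate zero mode. So there is exactly one eigenvalue in $[-h^5,h^5]$. There are at most $n$ below $-h^5$, since $E-B<0$ on their span, and the trial functions show that there are at least $n$.

Restrict Eq. (2) to functions with $f(-x,y,z)=f(x,y,z)^*$. This class contains $f_N$ and excludes the phase mode, so the inverse Hessian on it has norm at most $h^{-5}$. The domain of the Hessian embeds in $H^2\subset L^\infty$ with a loss of a fixed power of $h$, and the nonlinearity is cubic. For large $N$, the contraction principle gives a locally unique solution with $\sup|f-f_N|\le h^{N-C}$, where $C$ is independent of $N$.

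This solution is continuous in $\Omega$ and has no zeros in the TF ellipsoid. Its Hessian has $n$ negative eigenvalues, the exact zero mode $if$, and an otherwise positive spectrum. At $\Omega=0$ the solution is real, and stability makes it the lowest eigenfunction of $-\varepsilon^2\nabla^2+V+f^2$. It is therefore the positive ground state. This completes the proof.

The result carries over to fixed atom number. The constraint preserves stability and removes at most one of the four unstable directions. Equation (8) gives $\int|f|^2=8\pi/(15\omega_1\omega_2\beta)+o(h)$, and

$$
\omega_1\omega_2=\alpha\left[1-q_0^2\Omega^2/(1+q_0)+O(h^2)\right].
$$

Equation (7) therefore holds with $R$ replaced by $(15\alpha\beta N_0a_s/d_x)^{1/5}$ and $D$ by $D+2q_0^2/[15(1+q_0)]$. Equation (7) also holds for $\alpha=1$. In that case the polar patches are replaced by patches of diameter $O(\ell_1)$ along the equator, $b_1=0$, and Eq. (20) is applied to each.

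Trap geometry enters the correction in a way that no planar theory can reproduce. The zero-point terms in Eq. (5) are proportional to $\sqrt{\alpha-1}$ at weak anisotropy and to $\beta$ at weak axial confinement, with the limit $R\to\infty$ taken first. The curvature terms are analytic in $\alpha^2$ and $\beta^2$. Since $U'<0$ and $H_+^{-1}$ preserves positivity, $C_2<0$. Axial curvature thus lowers the threshold, while axial zero-point motion raises it.

For $\gamma>0$, the critical waves have Gaussian envelopes whose width scales as the geometric mean of the surface thickness and the cloud radius. The four directions of each level are the two phases of the wave at each of the two poles. Their even and odd combinations under $(x,y)\to(-x,-y)$ have the same threshold to this order. The threshold therefore does not favor the inversion-symmetric patterns reported in Ref. [1], although propagation from a symmetric initial state preserves that symmetry.

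For the trap of Ref. [1], with $\alpha=\sqrt2$ and $\beta=1/\sqrt2$, Anglin's values give $D=-1/18$ and

$$
\Gamma\approx C_0+\tfrac12C_1+\tfrac14C_2+0.44+0.38\,j_1+0.49\,j_2 .
$$

At $N_0=10^6$, where $\Omega_A\approx0.44$ and $\lambda\approx0.085$, the steps in $j_1$ and $j_2$ are about 3% and 4% of $\Omega_A$. These spacings do not involve $C_0$, $C_1$, or $C_2$. The one-dimensional integrals defining those constants have not been evaluated numerically here, so no comparison is claimed with the threshold $0.50$ found in Ref. [1]. The result concerns the loss of energetic metastability. It does not describe the subsequent motion of vortices into the cloud, or the dynamical instabilities of Ref. [17].

In summary, the vortex nucleation threshold in a rotating anisotropic trap has been determined to first order in the ratio of surface thickness to cloud radius, with a remainder proved to be of smaller order. The correction to the planar criterion combines centrifugal deformation, surface curvature, and the zero-point motion of a bound surface wave. The excited levels of this wave give the frequencies at which further unstable directions appear.

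---

[1] D. L. Feder, C. W. Clark, and B. I. Schneider, Phys. Rev. A **61**, 011601(R); arXiv:cond-mat/9910288 (1999).

[2] U. Al Khawaja, C. J. Pethick, and H. Smith, Phys. Rev. A **60**, 1507 (1999).

[3] F. Dalfovo and S. Stringari, Phys. Rev. A **63**, 011601(R) (2001).

[4] T. P. Simula, S. M. M. Virtanen, and M. M. Salomaa, arXiv:cond-mat/0204177 (2002).

[5] J. R. Anglin, Phys. Rev. Lett. **87**, 240401 (2001); arXiv:cond-mat/0106619.

[6] A. Recati, F. Zambelli, and S. Stringari, Phys. Rev. Lett. **86**, 377 (2001).

[7] B.-D. Le, arXiv:2610.24565 (2026).

[8] R. Ignat and V. Millot, J. Funct. Anal. **233**, 260 (2006).

[9] A. Aftalion, R. L. Jerrard, and J. Royo-Letelier, J. Funct. Anal. **260**, 2387 (2011).

[10] C. Gallo and D. Pelinovsky, Asymptot. Anal. **73**, 53 (2011).

[11] G. Karali and C. Sourdis, Arch. Ration. Mech. Anal. **217**, 439 (2015).

[12] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

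[13] B. Helffer and A. Morame, J. Funct. Anal. **185**, 604 (2001).

[14] S. P. Hastings and J. B. McLeod, Arch. Ration. Mech. Anal. **73**, 31 (1980).

[15] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[16] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[17] S. Sinha and Y. Castin, Phys. Rev. Lett. **87**, 190402 (2001).
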